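# A CLASSIFICATION OF SELF-EQUIVALENT VOTING RULES

Claude

*Autonomous unpublished manuscript*

*Hermida-Rivera (2026) proved that anonymity, efficiency, neutrality, and self-equivalence single out the uniform random dictatorship. I determine all self-equivalent voting rules, assuming neither anonymity nor efficiency. Each of them distributes a fixed list of weights over the voters' best and worst alternatives, and an explicit finite scheme describes exactly how the distribution may vary with preferences. I also show that the uniform random dictatorship remains unique when stability is required against only one rival rule at a time and anonymity is weakened to a condition on a single profile. Under full self-equivalence, monotonicity or tops-onliness can replace efficiency, whereas unanimity can do so only with two voters.*

KEYWORDS: *voting, random dictatorship, self-equivalence, self-selectivity* JEL CODES: *D71, D72*

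## 1. INTRODUCTION

**Overview**. A society can use its voting rule to vote on voting rules. Hermida-Rivera (2026) calls a stochastic rule *self-equivalent* if it is a lottery over component rules and can return that same lottery whenever the components compete with finitely many rivals. His Theorem 1 says that the uniform random dictatorship is the only such rule that is also anonymous, efficient, and neutral. That theorem does not tell us how much of the conclusion is due to stability itself.

Theorem 1 below answers this question. It characterizes self-equivalence with no assumption other than neutrality, which is part of its definition. The self-equivalent rules are exactly those that follow what I call a *charter*. In particular, they never select an alternative unless some voter ranks it first or last.

Theorem 2 derives the earlier uniqueness result from weaker hypotheses. One rival at a time is enough, and anonymity can be replaced by the existence of one profile at which no alternative has probability above $1/n$, where $n$ is the number of voters. Theorem 3 identifies the efficient self-equivalent rules and shows which axioms can replace efficiency.

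**Charters**. Give each voter two *seats*, one pointing to her best alternative and one to her worst. A charter consists of a list of weights and a finite collection of preference patterns. Each pattern says which seats receive which weights when that pattern occurs. Every profile must display some pattern, and two patterns displayed without coincidences at the same profile must agree on the outcome. Both requirements can be checked on profiles with at most $2n$ alternatives.

**Motivation**. One might expect that dropping anonymity yields the random dictatorships, and that dropping efficiency as well adds only mixtures with anti-dictatorships. Both guesses fail when $n\geqslant 3$. A single list of weights can support doubly exponentially many efficient self-equivalent rules (Example 2). Moreover, an anonymous, unanimous, self-equivalent rule may select an alternative that everybody ranks last (Example 4). A complete description must therefore allow the weights to move between seats.

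**Literature**. The closest work is Hermida-Rivera (2026), whose model and axiom I use unchanged. The subject originates with Koray (2000), who showed that the neutral, unanimous, universally self-selective resolute rules are the dictatorships. Without unanimity, anti-dictatorships also arise (see Koray & Senocak, 2024), as they do in Wilson's (1972) version of Arrow's theorem. Hermida-Rivera & Kerman (2025) proved that one rival suffices in Koray's setting. Theorem 2 is a stochastic counterpart, although their equivalence between one rival and many fails here (Section 8). Gibbard (1977) and Pattanaik & Peleg (1986) obtained random dictatorships from incentive and independence conditions.

The proofs are self-contained but borrow three ideas. Using rivals that imitate alternatives is due to Koray (2000). Claim 4.1 and the use of the cyclic profile come from Claims 2.1 and 2.3 of Hermida-Rivera (2026). The count in Claim 2.2 adapts the averaging argument familiar from hat-guessing games (see Butler, Hajiaghayi, Kleinberg, & Leighton, 2008).

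**Notation**. The point mass on $x$ is $\delta_x$, and the restriction of a profile $P$ to a set $Z$ is $P|_Z$. A lottery on a subset is extended by zero to the whole set.

**Structure**. Sections 2 to 5 present the model, charters, and the axioms. Section 6 constructs examples, Section 7 contains the theorems and their proofs, and Section 8 examines the limits of the results.

## 2. ENVIRONMENT

The voters are $N=\{1,\dots,n\}$, with $n\geqslant2$. A *profile* $P=(P_i)_{i\in N}$ on a finite nonempty set $X$ lists one (reflexive) linear order per voter. A *voting rule* $f$ assigns a lottery $f(P)$ on $A_\tau=\{1,\dots,\tau\}$ to each profile $P$ on $A_\tau$, for each $\tau\geqslant1$. Rules are evaluated on any other finite set $X$ through a fixed bijection with $A_{|X|}$. For neutral rules, the bijection does not matter.

Write $t_i(P)$ and $b_i(P)$ for voter $i$'s top and bottom alternatives. The set of *seats* is $S=S^+\cup S^-$, where $S^+=\{i^+\mid i\in N\}$ and $S^-=\{i^-\mid i\in N\}$. Put

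$$e_{i^+}(P)=t_i(P),\qquad e_{i^-}(P)=b_i(P).$$

The sets of *tops* and of *extremes* are

$$B(P)=\{t_i(P)\mid i\in N\},\qquad E(P)=\{e_s(P)\mid s\in S\}.$$

A profile is *separated* if $|E(P)|=2n$.

Each seat defines a rule $d_s(P)=\delta_{e_s(P)}$. A *random dictatorship* is a convex combination of the rules $d_s$ with $s\in S^+$. The *uniform random dictatorship* and the *uniform random anti-dictatorship* are

$$\varphi=\frac1n\sum_{s\in S^+}d_s,\qquad \psi=\frac1n\sum_{s\in S^-}d_s.$$

## 3. CHARTER RULES

Let $K$ be a finite nonempty set, and let $w$ be a lottery on $K$ with full support.

DEFINITION 1 — TEMPLATE. A *template* on $K$ is a pair $(Q,T)$, where $Q$ is a profile on $K$ and $T\subseteq S$ satisfies $K=\{e_s(Q)\mid s\in T\}$. It *fits* a profile $P$ on $X$ if some map $\xi:K\to X$ satisfies

$$(\forall s\in T)\,[\xi(e_s(Q))=e_s(P)], \tag{1}$$

$$(\forall i,a,a')\,[aQ_ia'\Rightarrow \xi(a)P_i\,\xi(a')]. \tag{2}$$

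By (1), there is at most one such map. The fit is *exact* if $\xi$ is injective. The *outcome* of the template at $P$ is $\sum_{a\in K}w(a)\delta_{\xi(a)}$.

An exact fit thus means that the alternatives indicated by the seats in $T$ form a copy of $Q$. In a fit that is not exact, some of them have merged.

DEFINITION 2 — CHARTER. A *charter* is a triple $(K,w,\Theta)$, where $\Theta$ is a set of templates on $K$ with two properties.

- *Covering*: every profile is fitted by some template in $\Theta$.
- *Coherence*: templates in $\Theta$ that fit the same profile exactly have the same outcome there.

DEFINITION 3 — CHARTER RULE. A rule $f$ *follows* $(K,w,\Theta)$ if it is neutral and, at every profile $P$,

- (a) $f(P)$ is the outcome of some template in $\Theta$ that fits $P$, and
- (b) $f(P)$ is the outcome of every template in $\Theta$ that fits $P$ exactly.

If some rule satisfies (a) and (b), then covering and coherence hold. Conversely, every charter is followed by some rule. To obtain one, choose a fitting template, exact if possible, at one profile in each relabeling class, and extend by neutrality. The extension is unambiguous because only the identity permutation preserves a finite linear order.

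Three consequences of Definition 1 will be useful.

1. We have $|K|\leqslant 2n$, and a template fits $P$ through $\xi$ if and only if it fits $P|_{E(P)}$ through $\xi$. Hence, covering and coherence are finite conditions.
2. A template $(Q,T)$ fits $Q$ exactly. Hence, $f(Q)=w$ whenever $(Q,T)\in\Theta$ and $f$ follows the charter.
3. If $(Q,T)$ fits a separated profile, then (1) forces the fit to be exact and $|T|=|K|$.

## 4. AXIOMS

An alternative is *dominated* if all voters rank some other fixed alternative above it.

AXIOM 1 — ANONYMITY. Permuting the voters does not change $f(P)$.

AXIOM 2 — EFFICIENCY. No dominated alternative belongs to $\operatorname{supp}f(P)$.

AXIOM 3 — NEUTRALITY. Relabeling the alternatives relabels $f(P)$ in the same way.

AXIOM 4 — UNANIMITY. If $B(P)=\{x\}$, then $f(P)=\delta_x$.

AXIOM 5 — MONOTONICITY. Raising $x$ in one voter's order, with everything else fixed, does not lower $f(P)(x)$.

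AXIOM 6 — TOPS-ONLINESS. If two profiles on the same set give each voter the same top, then $f$ chooses the same lottery at both.

AXIOM 7 — DISPERSION. There is a profile $P$ with $f(P)(x)\leqslant1/n$ for all $x$.

Every anonymous and neutral rule is dispersed. Indeed, let voter $i$ rank $A_n$ as $i,i+1,\dots,i-1$ modulo $n$. Rotating the voters then has the same effect as rotating the alternatives, so the rule chooses the uniform lottery.

## 5. SELF-EQUIVALENCE

A *utility profile for* $P$ is a list of functions $v_i:X\to\mathbb R$ such that $v_i(x)\geqslant v_i(y)$ if and only if $xP_iy$. For a lottery $\ell$, let $u_i(\ell)=\sum_x\ell(x)v_i(x)$ and $u(\ell)=(u_i(\ell))_{i\in N}$. Given $P$ and $v$, a profile $R$ on a finite set of rules is *compatible* if $gR_ig'$ implies $u_i(g(P))\geqslant u_i(g'(P))$.

A finitely supported lottery $\lambda$ over rules *induces* $f$ if $f=\sum_h\lambda(h)h$. Members of $H=\operatorname{supp}\lambda$ are *components*, and all other rules are *rivals*. A profile $R$ on a finite set containing $H$ is *recovering* if $f(R)=\lambda$.

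AXIOM 8 — SELF-EQUIVALENCE (Hermida-Rivera, 2026). A neutral rule $f$ is *self-equivalent* if some $\lambda$ inducing $f$ satisfies

$$(\forall P,v)(\forall\text{ finite }G\supseteq H)(\exists\text{ compatible }R\text{ on }G)\,[f(R)=\lambda]. \tag{3}$$

AXIOM 9 — BINARY SELF-EQUIVALENCE. A neutral rule $f$ is *binary self-equivalent* if some $\lambda$ inducing $f$ satisfies (3) for the sets $G$ that contain exactly one rival.

Infinitely many rules choose any given lottery at $P$. Therefore, any finite list of lotteries, with repetitions allowed, is chosen at $P$ by distinct rivals. I specify rivals by these lotteries.

## 6. EXAMPLES

Each rule in this section follows a charter, so it is self-equivalent by Theorem 1.

EXAMPLE 1 — FIXED WEIGHTS. Let $\omega$ be a lottery on $S$, and let $f=\sum_s\omega(s)d_s$. Take $K=\operatorname{supp}\omega$, $w=\omega$, and all templates $(Q,K)$ with $e_s(Q)=s$ for every $s\in K$. Whenever one of them fits $P$, its outcome is $f(P)$. To find one that fits, let voter $i$ order the seats $s\in K$ as she orders the alternatives $e_s(P)$. Break ties so that $i^+$ is first and $i^-$ is last, whenever these seats belong to $K$.

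EXAMPLE 2 — MOVING WEIGHTS. Let $K=S^+$, and let $w$ take $n$ different values. Example 1 supplies $((n-1)!)^n$ templates $(Q,S^+)$. For each $Q$, choose any permutation $\pi_Q$ of $K$ and relabel $Q$ by it. The new template fits the same profiles as the old one, but assigns weight $w(\pi_Q(i^+))$ to voter $i$'s top.

Covering is inherited. Coherence holds because an exact fit determines $Q$ as the restriction of $P$ to its tops. This gives at least

$$(n!)^{((n-1)!)^n}$$

different efficient rules with the same weights. If $\pi_Q$ varies with $Q$, which is possible when $n\geqslant3$, the rule is not a random dictatorship.

EXAMPLE 3 — FIRST DISSENTER. Give probability $1/2$ to voter 1's top, and $1/2$ to the top of the lowest-numbered voter whose top is different. If there is no such voter, choose the common top.

Take $K=\{1,2\}$ with equal weights. For each $j\geqslant2$, include all templates $(Q,\{1^+,\dots,j^+\})$ in which voters $1,\dots,j-1$ rank 1 first and voter $j$ ranks 2 first. Such a template fits exactly only if $j$ is the first dissenter, and in that case one of them does. If nobody dissents, they all fit through a constant map.

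This rule is efficient and tops-only. For $n\geqslant3$, it is not a random dictatorship: voter 3's top gets $0$ when all tops differ, but $1/2$ when she alone dissents.

EXAMPLE 4 — UNANIMITY WITHOUT EFFICIENCY. Let $n\geqslant3$. Let $\rho(P)$ be uniform on $E(P)$ if $|E(P)|=n$ and $|B(P)|\geqslant2$, and let $\rho(P)=\varphi(P)$ otherwise. The two formulas agree when $|E(P)|=|B(P)|=n$.

Start from the charter for $\varphi$ in Example 1, and add all templates $(Q,S)$ with $E(Q)=K$ and $|B(Q)|\geqslant2$. An old template fits exactly only if $|B(P)|=n$, in which case $\rho(P)=\varphi(P)$. Some new template fits exactly if and only if $|E(P)|=n$ and $|B(P)|\geqslant2$, and its outcome is then $\rho(P)$. Every other profile is fitted by an old template with outcome $\rho(P)$.

The rule $\rho$ is anonymous and unanimous. However, if the tops are $1,\dots,n-1$ and every voter ranks alternative $n$ last, it selects $n$ with probability $1/n$.

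## 7. RESULTS

THEOREM 1. *A voting rule is self-equivalent if and only if it follows a charter.*

PROOF OF THEOREM 1. I treat the two implications separately.

STATEMENT 1. *Every charter rule is self-equivalent.*

Let $f$ follow $(K,w,\Theta)$. At each $P$, choose a fitting template $\theta_P\in\Theta$ with outcome $f(P)$, exact if possible, and let $\xi_P$ be its map. Define rules $h_a(P)=\delta_{\xi_P(a)}$ for $a\in K$. They are pairwise distinct because some profile is fitted exactly. The lottery given by $\lambda(h_a)=w(a)$ induces $f$.

Fix $P$, $v$, and $G$, and write $\theta_P=(Q,T)$. Suppose first that $|K|=1$ and $P$ has only one alternative. Then every profile on $G$ is compatible, and $f$ always chooses a point mass. By neutrality, a suitable relabeling of any profile on $G$ is recovering.

In all other cases, break voter $i$'s ties as follows. Order the components according to $Q_i$, which (2) permits. If $i^+\in T$, then $h_{t_i(Q)}$ selects her top by (1); put it first in $G$. If $i^-\in T$, put $h_{b_i(Q)}$ last, for the same reason. These two instructions cannot concern the same component: that would give $|K|=1$ and, by (1), $t_i(P)=b_i(P)$, which is the case already treated. Break the remaining ties arbitrarily.

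The resulting profile $R$ is compatible, and $\theta_P$ fits it exactly through $a\mapsto h_a$. By (b), $f(R)=\lambda$.

STATEMENT 2. *Every self-equivalent rule follows a charter.*

Let $\lambda$ induce $f$ and satisfy (3), and put $k=|H|$. Claims 2.1 to 2.3 show that components select extremes. The difficulty is that ties are broken in favor of $f$, so tie-breaking could mark the components and allow $f$ to recognize them anywhere in the ranking. I rule this out with rivals that imitate every possible marking. Claims 2.4 to 2.6 then construct the charter.

CLAIM 2.1. *Let $P$ be a profile on $X$, with $|X|\geqslant n+2$. Suppose that $x\in\operatorname{supp}f(P)\setminus E(P)$ and $z\in X\setminus\operatorname{supp}f(P)$. Then there are a utility profile and a component $h$ such that:*

- *(i) no voter is indifferent between components that choose different lotteries at $P$;*
- *(ii) every vector of $\mathbb R^n$ close enough to $u(h(P))$ equals $u(\ell)$ for some lottery $\ell$.*

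Consider the vector space

$$V=\Big\{\nu\in\mathbb R^X\ \Big|\ \nu(x)=0,\ \sum_y\nu(y)=0\Big\},$$

whose dimension is $|X|-2\geqslant n$. The functions in $V$ that represent $P_i$ form a relatively open set $V_i$. This set is nonempty. Indeed, a representation that vanishes at $x$ takes both signs because $x\notin E(P)$, and its positive values can be rescaled to make the sum zero.

Let $\ell\neq\ell'$ be lotteries chosen by components at $P$. If $\ell-\ell'$ were orthogonal to $V$, it would equal $\alpha\mathbf 1+\beta\delta_x$ for some $\alpha$ and $\beta$. Evaluating at $z$ would give $\alpha=0$, and summing over $X$ would then give $\beta=0$. Hence, the functions that assign equal expectations to $\ell$ and $\ell'$ form a proper subspace of $V$.

Finitely many proper subspaces cannot cover $V_i$. We can therefore choose $v_i\in V_i$ successively so that (i) holds and $v_1,\dots,v_n$ are linearly independent.

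The $v_i$ are independent and have sum zero, so the linear map $u$ sends the vectors with sum zero onto $\mathbb R^n$. It sends the uniform lottery to $0$. Thus, the vectors $u(m)$, as $m$ ranges over all lotteries, cover a neighborhood of $0$. Choose $h$ with $p=h(P)(x)>0$. Then $h(P)+p(m-\delta_x)$ is a lottery with utility vector $u(h(P))+p\,u(m)$, which proves (ii).

CLAIM 2.2. *For every $P$, $\operatorname{supp}f(P)\subseteq E(P)$.*

Suppose that some component $h$ gives positive probability to an alternative outside $E(P)$. Every voter then places $h(P)$ strictly between her top and her bottom. Apply (3) with all point masses and $n$ further rules as rivals. In the recovering profile, $h$ has positive probability but is not an extreme. That profile has at least $n+2$ alternatives, and its rivals have probability zero. Replacing $P$ by it, we may assume the hypotheses of Claim 2.1.

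Take $v$ and $h$ from that claim. Put

$$\ell=h(P),\qquad C=\{g\in H\mid g(P)=\ell\},\qquad D=H\setminus C,\qquad M=(k!)^n+1.$$

Let $Y$ be the disjoint union of $D$ and $M$ *blocks* $C\times\{1\},\dots,C\times\{M\}$. Call a profile on $Y$ *admissible* if each voter's order is obtained in two steps:

1. Rank $D\cup\{\ell\}$ by expected utility, breaking ties in any way. By (i), $\ell$ is not involved in a tie.
2. Replace $\ell$ by blocks $1,\dots,M$, from best to worst, with any order inside each block.

There are $q_0\leqslant(|D|!)^n$ ways to carry out the first step for all voters, and $q=(|C|!)^n$ profiles on each block. Hence, there are $q_0q^M$ admissible profiles, and $q_0q\leqslant(k!)^n<M$.

Fix $j$, and prescribe a profile on every block other than $j$. Introduce one rival for each element of those blocks. By (ii), their utility vectors can be chosen freely near $u(\ell)$. Choose them so that every voter ranks these rivals strictly and as prescribed, with blocks $1,\dots,j-1$ in order just above $\ell$ and blocks $j+1,\dots,M$ in order just below it. By (i), they can be kept so close to $u(\ell)$ that no member of $D$ intervenes.

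Identify $C$ with block $j$. Every compatible profile is now admissible and respects the prescription, and by (3) one of them is recovering. There are $q^{M-1}$ prescriptions. By neutrality, $f$ therefore has support $D\cup(C\times\{j\})$ at no fewer than $q^{M-1}$ admissible profiles.

These supports differ for different $j$. Consequently, $Mq^{M-1}\leqslant q_0q^M$, which contradicts $q_0q<M$.

CLAIM 2.3. *Every component chooses a point mass at every $P$. More precisely, let $R$ be a compatible recovering profile when the rivals are all the point masses. Then $H\subseteq E(R)$, and*

$$(\forall s\in S)(\forall h\in H)\,[e_s(R)=h\Rightarrow h(P)=\delta_{e_s(P)}]. \tag{4}$$

The inclusion is Claim 2.2 applied to $R$. If $t_i(R)=h$, then voter $i$ finds $h(P)$ at least as good as the rival $\delta_{t_i(P)}$, so the two lotteries coincide. The argument for bottoms is symmetric.

CLAIM 2.4. *Let $R$ be a recovering profile on $Y$.*

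- *(i) If $H\subseteq Z\subseteq Y$, then $R|_Z$ is recovering.*
- *(ii) If $\hat R$ extends $R$ by one alternative $z\notin E(\hat R)$, then $\hat R$ is recovering.*

Regard $R$ as a profile over alternatives. The $k$ components choose point masses at $R$, and their mixture $f(R)=\lambda$ has $k$ points in its support. Thus, they choose distinct elements of $H$, and each component has the same $\lambda$-weight as the element it chooses. By neutrality, we may rename each component after that element when applying (3) at $R$.

For (i), use the rivals $\delta_y$ with $y\in Z\setminus H$. There are no ties, and the only compatible profile is $R|_Z$.

For (ii), use the rivals $\delta_y$ with $y\in Y\setminus H$, together with the uniform lottery on $Y$, which will play the role of $z$. Choose $v_i$ representing $R_i$ that is positive above $z$ in $\hat R_i$, negative below $z$, and has sum zero. This is possible because there are alternatives on both sides of $z$. The uniform lottery has utility zero, so the only compatible profile is $\hat R$.

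For a recovering profile $R$, write $T_R=\{s\in S\mid e_s(R)\in H\}$.

CLAIM 2.5. *Let $R$ be recovering. Let $R'$ be a profile on a set containing $H$ such that $R'|_H=R|_H$ and $e_s(R')=e_s(R)$ for all $s\in T_R$. Then $R'$ is recovering.*

Let $Y$ and $Y'$ be the two underlying sets, relabeled so that $Y\cap Y'=H$. For each voter, the common order on $H$ divides both $Y\setminus H$ and $Y'\setminus H$ into $k+1$ possibly empty gaps. Merge $R_i$ and $R_i'$ gap by gap. In the highest gap, put the elements of $Y$ above those of $Y'$. In every other gap, put them below.

If the highest gap of $R_i$ is empty, then $i^+\in T_R$, so the highest gap of $R'_i$ is empty too. The same holds for the lowest gap. Hence, every voter has the same top and bottom in the merged profile as in $R$.

Starting from $R$, insert the elements of $Y'\setminus H$ one at a time, in their merged positions. None is an extreme, so Claim 2.4(ii) shows that the merged profile is recovering. By Claim 2.4(i), so is its restriction $R'$.

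CLAIM 2.6. *The rule $f$ follows $(H,\lambda,\Theta)$, where $\Theta=\{(R|_H,T_R)\mid R\text{ is recovering}\}$.*

By Claim 2.2, each member of $\Theta$ is a template. Given $P$, take $R$ as in Claim 2.3, and let $\xi(h)$ be the alternative chosen by $h$ at $P$. Equation (4) gives (1), and compatibility gives (2). Thus, $(R|_H,T_R)$ fits $P$. Its outcome is $\sum_h\lambda(h)h(P)=f(P)$, which proves (a).

If a member $(R|_H,T_R)$ of $\Theta$ fits $P$ exactly, relabel $P$ so that $\xi$ is the inclusion map. Claim 2.5 then gives $f(P)=\lambda$, which proves (b). □

COROLLARY 1. *For every self-equivalent rule $f$, there is a lottery $\omega$ on $S$ such that each profile $P$ admits a permutation $\pi_P$ of $S$ with*

$$f(P)=\sum_{s\in S}\omega(\pi_P(s))\,d_s(P).$$

*If $f$ is anonymous, $\omega$ can be taken constant on $S^+$ and constant on $S^-$.*

PROOF OF COROLLARY 1. Let $\omega$ list the values of $w$, padded with zeros. Given a template $(Q,T)$ that fits $P$ with outcome $f(P)$, assign each weight $w(a)$ to one seat $s\in T$ with $e_s(Q)=a$. These seats are distinct, and (1) gives the formula.

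For the last assertion, let voter $i$ rank $2n$ alternatives as

$$x_i,x_{i+1},\dots,x_{i-1},\ y_{i+1},y_{i+2},\dots,y_i,$$

with indices modulo $n$. This profile is separated, so its $2n$ probabilities are the values of $\omega$. Anonymity and neutrality equalize the probabilities of the $x_i$, and also those of the $y_i$. □

THEOREM 2. *The uniform random dictatorship is the only dispersed, efficient, neutral, and binary self-equivalent voting rule. In particular, it is the only anonymous, efficient, neutral, and binary self-equivalent voting rule.*

PROOF OF THEOREM 2. The second assertion follows from the first and Section 4, because $\varphi$ is anonymous.

STATEMENT 3. *The rule $\varphi$ satisfies the four axioms.*

It is neutral and anonymous, and hence dispersed. It is efficient because tops are undominated. It is self-equivalent by Example 1 and Theorem 1.

STATEMENT 4. *No other rule does.*

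Let $f$ satisfy the four axioms, with $\lambda$ as in Axiom 9. Let $P^\circ$ be a profile witnessing dispersion.

CLAIM 4.1. *If $h\in H$ and $h(P)(x)>0$, there are a utility profile and a lottery that is strictly preferred to $h(P)$ by every voter whose top is not $x$. Consequently, $\operatorname{supp}f(P)\subseteq B(P)$ for every $P$.*

Give each voter utility $1$ for her top and utilities in $[0,1/n)$ for the other alternatives. If $t_i(P)\neq x$, then $u_i(\varphi(P))\geqslant1/n>v_i(x)$. So the lottery

$$h(P)+h(P)(x)\big(\varphi(P)-\delta_x\big)$$

has the required property. If $x\notin B(P)$, then this rival dominates $h$ in every compatible profile, and efficiency prevents recovery.

It follows that $H\subseteq B(R)$ at every recovering profile $R$. It also follows that $P^\circ$ has $n$ distinct tops, each with probability $1/n$.

CLAIM 4.2. *The components choose pairwise different lotteries at $P^\circ$.*

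Suppose that $h\neq h'$ choose the same lottery, and take $x$ in its support. Use the utilities and the rival from Claim 4.1. Only one voter has top $x$, so all other voters rank the rival above both $h$ and $h'$. These two components cannot both be tops of a compatible profile, which contradicts $H\subseteq B(R)$.

CLAIM 4.3. *There are $n$ components, each with weight $1/n$.*

By Claim 4.2, we can choose utilities at $P^\circ$ with no ties between components, since ties confine each $v_i$ to finitely many hyperplanes. Suppose that the support of some $h(P^\circ)$ contains two alternatives $x\neq y$. Consider the rivals

$$g^\pm(P^\circ)=h(P^\circ)\pm\varepsilon(\delta_x-\delta_y).$$

For small $\varepsilon>0$, there is a unique compatible profile $R^\pm$ on $H\cup\{g^\pm\}$, and every voter ranks $g^\pm$ next to $h$. A voter ranks $g^+$ above $h$ if and only if she ranks $h$ above $g^-$.

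Therefore, renaming $h$ as $g^-$ and $g^+$ as $h$ turns $R^+$ into $R^-$. Both profiles are recovering, so neutrality gives

$$\lambda(h)=f(R^+)(h)=f(R^-)(g^-)=0,$$

which is impossible. The components thus choose distinct point masses at $P^\circ$. Their mixture is uniform on $n$ alternatives, which proves the claim.

CLAIM 4.4. $f=\varphi$.

Fix $P$ and $x$, and take a compatible recovering profile $R$ with the single rival $\delta_x$. Since $H\subseteq B(R)$ and $|H|=n$, the voters' tops at $R$ are $n$ distinct components. If $t_i(P)=x$, then voter $i$'s top component is at least as good for her as $\delta_x$, so it selects $x$. Hence,

$$f(P)(x)\geqslant\frac{|\{i\mid t_i(P)=x\}|}{n}=\varphi(P)(x).$$

Both sides sum to one over $x$, so equality holds for every $x$. □

THEOREM 3. *Let $f$ be self-equivalent.*

1. *It is efficient if and only if it follows a charter in which every template satisfies $K=\{e_s(Q)\mid s\in T\cap S^+\}$.*
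2. *If it is monotonic or tops-only, then it is efficient. Hence, for a dispersed (in particular, anonymous) $f$, efficiency, monotonicity, and tops-onliness are each equivalent to $f=\varphi$.*
3. *It is a random dictatorship with $n$ positive weights if and only if it is tops-only and $|\operatorname{supp}f(P)|=n$ for some $P$.*
4. *If $n=2$, it is unanimous if and only if it is a random dictatorship.*

PROOF OF THEOREM 3. *Part 1.* If $f$ is efficient, the argument of Claim 4.1, which does not use dispersion, gives $H\subseteq B(R)$ at every recovering $R$. The charter of Claim 2.6 then has the stated form. Conversely, the outcomes of such templates are supported on tops.

*Part 2.* Suppose that $x\in\operatorname{supp}f(P)\setminus B(P)$. Take $R$ as in Claim 2.3, and a component $h$ that selects $x$. Then $R$ has at least three alternatives, and $h\notin B(R)$ by (4). Raise $h$ to second place in every voter's order. Under either axiom, its probability stays positive. But $h$ is no longer an extreme, contrary to Claim 2.2.

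Thus, $f$ selects only tops and is efficient. Theorem 2 gives the second assertion, since $\varphi$ is monotonic and tops-only.

*Part 3.* Only sufficiency needs proof. Components choose point masses, so $|H|\geqslant n$. Given $P$, take $R$ as in Claim 2.3. By the proof of Part 2, $H\subseteq B(R)$. Hence, the $t_i(R)$ are distinct and exhaust $H$, and (4) gives

$$f(P)=\sum_{i\in N}\lambda(t_i(R))\,\delta_{t_i(P)}.$$

By Claim 2.4(i), $\lambda(t_i(R))$ is the probability of voter $i$'s top at $R|_H$. This is a profile on $n$ alternatives with $n$ distinct tops. By tops-onliness and neutrality, that positive probability depends only on $i$.

*Part 4.* Again, only one direction needs proof. Let $f$ be unanimous and follow $(K,w,\Theta)$. At a profile with a common top and at least two alternatives, only two seats point to that top. The proof of Corollary 1 therefore gives $|K|\leqslant2$.

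Let voter 1 rank four alternatives as $1,2,3,4$, and let voter 2 rank them as $2,1,4,3$. This profile is separated, so some $(Q,T)\in\Theta$ fits it exactly, with $|T|=|K|$. If $T=\{s\}$, the template fits every profile exactly. Then $f=d_s$, and unanimity gives $s\in S^+$.

If $|T|=2$, then $f(Q)=w$ and unanimity force the voters to disagree at $Q$. They disagree only on $\{1,2\}$ and $\{3,4\}$, so $T=S^+$ or $T=S^-$. In the latter case, the template would still fit exactly after adding a common top, which violates unanimity. So $T=S^+$, and the template fits exactly every profile with two distinct tops. It gives the two voters fixed weights at those profiles, and unanimity determines $f$ at all others. □

REMARK 1. The three rules used in Remark 1 of Hermida-Rivera (2026) also show that Theorem 2 has no redundant axiom other than neutrality. A dictatorship violates only dispersion, and $\psi$ violates only efficiency. The uniform lottery on the undominated alternatives violates only binary self-equivalence.

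The number of rivals cannot be reduced either: with no rivals, every neutral $f$ satisfies (3) by taking $\lambda=\delta_f$. For every $n\geqslant3$, Examples 2 and 3 show that neither condition in Part 3 of Theorem 3 can be dropped, even for efficient rules. Example 4 shows that unanimity cannot replace efficiency in Theorem 2.

## 8. CONCLUSION

Self-equivalence alone fixes a list of weights and confines them to the voters' best and worst alternatives. The freedom that remains is exactly the choice of a charter and, at profiles with no exact fit, of a fitting template. I close with three comments on the scope of these results.

**Utility profiles**. Hermida-Rivera (2026) notes that his proof relies on (3) holding for all utility profiles. For $n\geqslant3$, uniqueness itself fails if only one utility profile per $P$ is required.

Call $P$ *exceptional* if $E(P)$ consists of $n$ undominated alternatives. Let $\chi(P)$ be uniform on $E(P)$ at exceptional profiles, and equal to $\varphi(P)$ elsewhere. This rule is anonymous, efficient, and neutral, and it agrees with $\varphi$ whenever there are $n$ distinct tops. To see that $\chi\neq\varphi$, let voter 1 rank $A_n$ as $1,\dots,n$, let voter 2 use the reverse order, and give each voter $i\geqslant3$ top $1$ and bottom $i-1$.

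Take $n$ equally weighted components $h_i$ that enumerate $E(P)$ at exceptional profiles and equal $d_{i^+}$ elsewhere. At a nonexceptional profile, any tie-breaking with $t_i(R)=h_i$ for all $i$ gives recovery.

At an exceptional profile with $\tau$ alternatives, give utility $-(\tau+2)^m$ to each voter's $m$th alternative. Let $x\in E(P)$ and $\ell\neq\delta_x$. Let $y\neq x$ have the largest probability $p$ under $\ell$ among the alternatives other than $x$. Some voter $i$ ranks $x$ above $y$, say with $x$ in position $m$. For this voter,

$$u_i(\ell)-v_i(x)\leqslant p(\tau+2)^m\big(\tau-(\tau+1)\big)<0.$$

Now break ties by putting the component last in each voter's worst indifference class, and first in every other class that contains one. Then $E(R)=H$. By the inequality, no component is dominated by a rule that chooses a different lottery. Nor is it dominated by a rule that chooses the same lottery, since its alternative is not last for everyone. So $R$ is exceptional and hence recovering.

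**Available voting rules**. Binary self-equivalence is strictly weaker than self-equivalence when $n\geqslant4$. Call $P$ *low* if it has $n$ distinct bottoms and its restriction to them has at most $n-2$ distinct tops. Let $\eta$ equal $\psi$ at low profiles and $\varphi$ elsewhere. Correspondingly, let the equally weighted components $h_i$ equal $d_{i^-}$ at low profiles and $d_{i^+}$ elsewhere.

Suppose there is one rival. If $P$ is low, break ties so that $b_i(R)=h_i$; then $R$ is low. Otherwise, break them so that $t_i(R)=h_i$. Then any $n$ of the $n+1$ rules include at least $n-1$ tops, so $R$ is not low. In both cases, $R$ is recovering.

However, $\eta$ follows no charter. Place a fixed profile on $n$ alternatives with distinct tops above a profile on $n$ other alternatives with distinct bottoms. The lower part can be chosen cyclic, so that the whole profile is not low. It can also be chosen with only two distinct tops, so that the whole profile is low. A template with outcome $\varphi$ at the first profile has $T=S^+$. It then fits the second profile exactly, contrary to (b).

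**Deterministic rules**. If a charter rule always chooses a point mass, then $f(Q)=w$ forces $|K|=1$. A template that fits a separated profile then has a single seat $s$, so it fits every profile exactly and $f=d_s$. Thus, the classification reduces to the dictatorships and anti-dictatorships of Koray's resolute setting.
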